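\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[Mori chambers of varieties of Fano type]{Mori chambers of varieties of Fano type with fixed dimension and Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\theoremstyle{remark}
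\newtheorem{Prbm}{\bf Problem}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $X$ be a complex $\bQ$-factorial variety of Fano type, of dimension
$n\geq 2$ and Picard number $\rho$. We prove that $n$ and $\rho$ bound the
number of Mori chambers of $X$ exactly when $\rho=1$ or $n=\rho=2$. Every
rational subdivision of a plane cone is the chamber decomposition of a
3-fold of Fano type with $\rho=2$, and there are Fano 3-folds with $\rho=2$
and quotient singularities on which every minimal model program needs as
many flips as one likes. The number of chambers is also unbounded for
nonsingular varieties of Fano type whenever $n,\rho\geq 3$, even among
4-folds diffeomorphic to $\bP^1\times\bP^1\times\bP^2$.
\end{abstract}
\maketitle

\tableofcontents

{\bf Notations}
\begin{tabbing}
\= aaaaaaaaaaaaaaaaaa\= \kill
\> $\rho(X)$ \> the Picard number of $X$\\
\> $\Eff$, $\Mov$, $\Nef$ \> the effective, movable and nef cones\\
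\> $N(X)$ \> the number of Mori chambers of $X$\\
\> $g(X)$ \> the least number of homogeneous generators of\\
\> \>\ \ the Cox ring of $X$\\
\> $[c_1,\dots,c_r]$ \> the continued fraction $c_1-1/(c_2-1/(\cdots-1/c_r))$\\
\> $\bP(V)$ \> the bundle of one-dimensional quotients of $V$
\end{tabbing}

\section{\bf Introduction}
A normal projective variety $X$ is of {\it Fano type} if $-(K_X+\Delta)$ is
ample for some klt pair $(X,\Delta)$. When $X$ is $\bQ$-factorial, it is a
Mori dream space in the sense of Hu and Keel \cite{HK}, by the theorem of
Birkar, Cascini, Hacon and M$^{\text{c}}$Kernan \cite{BCHM}. Its Cox ring
is then finitely generated, and its effective cone splits into finitely many
{\it Mori chambers}, one for each birational contraction to a
$\bQ$-factorial projective variety. One would like to know what these finite
numbers depend on.

\begin{Prbm}
Is the number $N(X)$ of Mori chambers of a $\bQ$-factorial variety of Fano
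type bounded in terms of $n=\dim X$ and $\rho=\rho(X)$? If $X$ is
nonsingular, is it bounded in terms of the topology of $X$?
\end{Prbm}

The answer is yes for toric varieties, whose Cox rings have $n+\rho$
generators. Several other results are on the positive side. Cascini and
Zhang \cite[Section 3]{CZ} showed that a minimal model program of a
nonsingular projective 3-fold has at most $\rho$ flips. Martinelli,
Schreieder and Tasin \cite{MST} proved a conjecture of Cascini and Lazi\'c
\cite{CL} by bounding the number of minimal models of a nonsingular 3-fold
of general type in terms of its Betti numbers. If $(X,\Delta)$ is required
to be $\epsilon$-lc, then $X$ lies in a bounded family by Birkar \cite{Bir},
and birational contractions of bounded families of Fano type are bounded;
see Choi, Li and Zhou \cite{CLZ} and Han, Qi and Zhuang \cite{HQZ}. For an
arbitrary variety of Fano type, the bound of Shokurov and Choi \cite{SC} on
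the number of elementary transformations between its small modifications
depends on the variety itself.

We answer the first question completely, and the second in the negative.

\begin{thm}[=Theorem \ref{main}]
Fix $n\geq 2$ and $\rho\geq 1$. The number $N(X)$ is bounded on
$\bQ$-factorial $n$-folds of Fano type with Picard number $\rho$ if and only
if $\rho=1$ or $n=\rho=2$.
\end{thm}

In the two smallest unbounded cases we prove more.

\begin{thm}[=Theorem \ref{surface}]
There are klt del Pezzo surfaces of Picard number $3$ with arbitrarily many
negative curves.
\end{thm}

\begin{thm}[=Theorem \ref{universal}]
Let $n\geq 3$. Every subdivision of a strictly convex two-dimensional
rational cone by finitely many rational rays is, up to a $\bQ$-linear
isomorphism, the Mori chamber decomposition of a $\bQ$-factorial $n$-fold of
Fano type with Picard number $2$.
\end{thm}

{}From dimension three on, unboundedness does not need singularities.

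\begin{thm}[=Theorem \ref{smooth}]\label{introsmooth}
For all $n,\rho\geq 3$, the number $N(X)$ is unbounded on nonsingular
$n$-folds of Fano type with Picard number $\rho$. The 3-folds with $\rho=3$
can be taken to be $\bP^1$-bundles over Hirzebruch surfaces, and the 4-folds
with $\rho=3$ can be taken diffeomorphic to $\bP^1\times\bP^1\times\bP^2$.
\end{thm}

For nonsingular surfaces, $\rho$ does bound $N(X)$ (Proposition
\ref{smoothsurface}). So the only pairs $(n,\rho)$ that we leave undecided
for nonsingular varieties are those with $\rho=2$ and $n\geq 3$.

A variety with many chambers might still have a short minimal model program.
The bound of Cascini and Zhang suggests:

\begin{Prbm}
Does every $\bQ$-factorial projective klt 3-fold have a minimal model
program whose length is bounded in terms of $\rho$?
\end{Prbm}

\begin{thm}[=Theorem \ref{flips}]
For every $d$ there is a Fano 3-fold $X$ with quotient singularities and
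$\rho(X)=2$ such that every $K_X$-minimal model program contains at least
$d$ flips.
\end{thm}

Cascini and Zhang \cite[Introduction]{CZ} also asked whether numerical and
topological invariants of pairs bound the number of generators of their
adjoint rings. For a Fano variety no boundary is involved, and one may ask
for a bound that uses only the two basic invariants.

\begin{Prbm}
Do $n$ and $\rho$ bound the number of generators of the Cox ring of a
$\bQ$-factorial klt Fano variety?
\end{Prbm}

\begin{thm}[=Theorem \ref{cox}]
For each $n\geq 3$, there are $\bQ$-factorial klt Fano $n$-folds of Picard
number $1$ whose Cox rings need arbitrarily many generators.
\end{thm}

Our examples say nothing against bounds that are allowed to involve the
coefficients or the topology of a boundary, as in \cite{CZ,CL}.

Here is the idea behind the proofs. We first encode a long list of rational
slopes in a variety that is close to being toric. Each slope produces a wall
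between chambers. The price is a large class group, and we remove most of it
in a way that keeps the walls. For surfaces the slopes are the convergents
of a periodic continued fraction. The corresponding chain of curves is
contracted to one point, and the $(-1)$-curves attached to it remain
negative. In higher dimension each slope comes with two divisors whose sum
is a fiber, and we divide by an involution that exchanges all these pairs at
once.

The raw material of the constructions is known. The rulings in Section 3 are
the mutations of a rank two cluster algebra \cite{FZ}, in the geometric form
of Gross, Hacking and Keel \cite{GHK}. Before the involution is applied, the
rings of Section 4 are variants of hypertoric rings, or abelian Coulomb
branches \cite{BD,BFN}, and their trinomial equations are those of Cox rings
of complexity one \cite{HS}. The bundles of Section 6 are direct images from
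double covers, as in Schwarzenberger \cite{Sch}.

The paper is arranged in this order. Section 2 collects what we need on Mori
chambers and torus quotients. Section 3 treats surfaces. In Section 4 we
construct a family of graded rings and compute their chambers, and in
Section 5 we apply this to Picard numbers one and two. Section 6 contains
the nonsingular examples and the proof of Theorem \ref{main}.

All varieties are defined over $\bC$. A {\it Fano variety} is a klt
projective variety with $-K$ ample, called a {\it del Pezzo surface} in
dimension two. A {\it negative curve} on a surface is an irreducible curve
of negative self-intersection.

\section{\bf Technical preparations}

\begin{setup}\label{FT}{\bf Fano type.}
In the definition of Fano type, ``ample'' may be replaced by ``nef and
big''. The property passes to the normal projective image of a birational
morphism. See \cite[Section 2]{PS} for both facts.
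\end{setup}

\begin{setup}\label{chambers}{\bf Mori chambers.}
Let $X$ be $\bQ$-factorial and of Fano type. By \cite[Corollary 1.3.2]{BCHM}
and \cite[Proposition 1.11]{HK}, there are finitely many birational
contractions $\psi\colon X\dashrightarrow Y$ with $Y$ projective and
$\bQ$-factorial, up to isomorphism of the target. Nef $\bQ$-divisors on each
$Y$ are semiample. The {\it Mori chamber} of $\psi$ is the cone spanned by
$\psi^*\Nef(Y)$ and the $\psi$-exceptional divisors, and
$\psi^*\Nef(Y)\subset\Mov(X)$. The chambers cover $\Eff(X)$ and have
disjoint interiors. If $\psi$ is an isomorphism in codimension one, we call
it a {\it small modification}. The chambers of the small modifications cover
$\Mov(X)$.

A birational morphism $X'\to X$ between such varieties gives
$N(X')\geq N(X)$. If $X$ is a surface with exactly $c$ negative curves, each
of them can be contracted and every $\psi$ is a morphism. Hence
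\begin{equation}\label{negative}
c< N(X)\leq 2^c.
\end{equation}
\end{setup}

Let $g(X)$ be the least number of homogeneous generators of the Cox ring
graded by $\Cl(X)$. For a Weil divisor $D$, let $\Bs|D|$ be the intersection
of the supports of the members of $|D|$.

\begin{lem}\label{generators}
Let $y_1,\dots,y_k\in X$. Suppose that for all $i\neq j$ there is a Weil
divisor $D$ such that $\Bs|D|$ contains exactly one of $y_i,y_j$. Then
$2^{g(X)}\geq k$.
\end{lem}

\begin{proof}
Let $G_1,\dots,G_g$ be the divisors of the generators. Every nonempty $|D|$
is spanned by members of the form $\sum a_lG_l$. A point $y$ lies in
$\Bs|D|$ if and only if it lies on all of these members. Indeed, this is
clear if $D$ is Cartier at $y$, and otherwise both conditions hold. So
whether $y\in\Bs|D|$ depends only on the set $\{l: y\in G_l\}$.
\end{proof}

A normal variety $W$ is of {\it klt type} if $(W,\Delta)$ is klt for some
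effective $\bQ$-divisor $\Delta$. We shall use the following two theorems.

\begin{thm}[{\cite[Theorem 1]{BGLM}}]\label{BGLM}
The quotient of an affine variety of klt type by a reductive group is of klt
type.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{GOST}}]\label{GOST}
Let $X$ be a $\bQ$-factorial normal projective variety with
$\Pic(X)_{\bQ}=N^1(X)_{\bQ}$. Let $\Lambda$ be a lattice of Cartier divisors
with $\Lambda_{\bQ}\cong\Pic(X)_{\bQ}$. Then $X$ is of Fano type if and only
if $\bigoplus_{D\in\Lambda}H^0(X,D)$ is finitely generated and has log
terminal singularities.
\end{thm}

\begin{setup}\label{orbit}{\bf Torus quotients.}
Let $R=\bigoplus_{v\in\bZ_{\geq0}^{\rho}}R_v$ be a finitely generated normal
domain with $R_0=\bC$. The torus $T=(\bC^*)^{\rho}$ acts on $W=\Spec R$. The
{\it orbit cone} $\omega(x)\subset\bR^{\rho}$ of $x\in W$ is spanned by the
degrees of the homogeneous elements that do not vanish at $x$. For
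$w\in\bZ_{>0}^{\rho}$, the semistable locus is
$U(w)=\{x: w\in\omega(x)\}$.

Call $w$ {\it good} if $W\setminus U(w)$ has codimension at least two and
$w$ is an interior point of $\omega(x)\subset\bR^\rho$ for all $x\in U(w)$.
Then $T$ acts on $U(w)$ with finite stabilizers, and there is a geometric
quotient
$$q\colon U(w)\longrightarrow X=\Proj\bigoplus_{m\geq0}R_{mw}.$$
The trivial line bundle twisted by a character $v$ descends to a line bundle
$\OO_X(v)$ for all $v$ in a sublattice $\Lambda\subset\bZ^{\rho}$ of finite
index.
\end{setup}

The next lemma is a form of \cite[Theorem 2.3]{HK}.

\begin{lem}\label{GIT}
Assume that $W$ is of klt type, that $\Cl(W)$ is a torsion group and that
$w$ is good. Then $X$ is $\bQ$-factorial and of Fano type. The map
$v\mapsto\OO_X(v)$ identifies $\bQ^{\rho}$ with $N^1(X)_{\bQ}$, and
$H^0(X,\OO_X(v))=R_v$ for $v\in\Lambda$. In particular, $q(x)$ lies in the
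stable base locus of $v$ if and only if $v\notin\omega(x)$.
\end{lem}

\begin{proof}
The formula for $H^0$ holds because $W$ is normal and $W\setminus U(w)$ has
codimension at least two. Let $D\subset X$ be a prime divisor. Some multiple
of the closure of $q^{-1}(D)$ is principal, say $\dv(f)$. This divisor is
$T$-invariant and the units of $R$ are constants, so $f$ is homogeneous. A
power of $f$ is then a section of some $\OO_X(v)$ whose zero set is $D$.
Thus $X$ is $\bQ$-factorial and $\bQ^{\rho}\to\Pic(X)_{\bQ}$ is onto. It is
injective, since $R_v$ and $R_{-v}$ are both nonzero only for $v=0$. As
$\Pic(X)_{\bQ}$ has finite dimension, it equals $N^1(X)_{\bQ}$.

The spectrum of $\bigoplus_{v\in\Lambda}R_v$ is a quotient of $W$ by a
finite group. It is of klt type by Theorem \ref{BGLM} and its class group is
torsion, so it is log terminal. Now apply Theorem \ref{GOST}.
\end{proof}

\section{\bf Surfaces}

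\begin{setup}{\bf Chains.}
Let $c_1,\dots,c_r\geq2$ be integers. The continued fraction
$[c_1,\dots,c_r]$ is greater than $1$, and it decreases when a further entry
is appended. A chain of smooth rational curves with self-intersections
$-c_1,\dots,-c_r$ contracts to a cyclic quotient singularity. Suppose that a
curve $C$ meets the chain once, transversally, in its $i$-th component. Then
the contraction increases $C^2$ by
\begin{equation}\label{increase}
\Bigl(c_i-\frac1{[c_{i-1},\dots,c_1]}-\frac1{[c_{i+1},\dots,c_r]}\Bigr)^{-1},
\end{equation}
where a term with an empty continued fraction is omitted. This is the $i$-th
diagonal entry of the inverse of the negated intersection matrix.
\end{setup}

\begin{setup}\label{Y}{\bf The surface $Y$.}
Fix $k\geq2$. Put $b_i=2$ for odd $i$ and $b_i=3$ for even $i$. Define
$$v_0=(0,-1),\quad v_1=(1,0),\quad v_2=(0,1),\quad v_3=(-1,0),$$
$$v_{i+1}=b_iv_i-v_{i-1}\qquad(3\leq i\leq 2k-1).$$
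The vectors $v_4,\dots,v_{2k}$ lie in the open third quadrant, and
$\det(v_i,v_{i+1})=1$. If $v_{2k}=(-\alpha,-\beta)$, then
$\alpha/\beta=[b_3,\dots,b_{2k-1}]$.

Choose a regular subdivision of the cone spanned by $v_{2k}$ and $v_0$. Call
its new rays, and the corresponding curves, {\it auxiliary}. We obtain a
nonsingular projective toric surface $Y_0$. Let $D_i$ be the curve of $v_i$.
The rays $v_0,\dots,v_3$ give a birational morphism
$Y_0\to\bP^1\times\bP^1$, which is an isomorphism away from the point
$D_3\cap D_0$ of $\bP^1\times\bP^1$. Take toric coordinates with
$D_1=\{x=0\}$ and $D_2=\{y=0\}$.

Let $Y\to Y_0$ be the blow-up of the two points $(0,\pm1)\in D_1$ and the
three points $(\zeta,0)\in D_2$ with $\zeta^3=1$. Let $B\subset Y$ be the
strict transform of the toric boundary, and keep the names $D_i$. Then $B$
is a cycle of smooth rational curves, $B\sim-K_Y$, and
$$D_i^2=-b_i\qquad(1\leq i\leq 2k-1).$$
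The group $\mu_3$ acts on $Y$ by $(x,y)\mapsto(\zeta x,y)$.

Let $A$ be the pull-back to $Y$ of the ample divisor $D_3+D_0$ on
$\bP^1\times\bP^1$. It is nef and big, and its support is $B-D_1-D_2$. A
curve outside $B$ either is one of the five exceptional curves or has
positive degree on $A$. Therefore {\it every curve on $Y$ meets $B$}.
\end{setup}

\begin{lem}\label{mutation}
For $1\leq i\leq 2k-1$, there are $b_i$ disjoint $(-1)$-curves $E_{i,a}$
outside $B$ with $E_{i,a}\cdot B=E_{i,a}\cdot D_i=1$. For odd $i$, each
$E_{i,a}$ is $\mu_3$-invariant.
\end{lem}

\begin{proof}
We construct the curves by induction on $i$, so that in addition the curves
of level $i$ are disjoint from those of level $i-1$. For $i=1,2$, take the
exceptional curves of $Y\to Y_0$.

Suppose that levels $i-1$ and $i$ have been constructed, with
$2\leq i\leq 2k-2$. Contracting the $E_{i,a}$ turns $D_i$ into a smooth
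rational curve of self-intersection zero. So $F_i=D_i+\sum_aE_{i,a}$ is a
fiber of a ruling of $Y$. The curves $D_{i-1}$ and $D_{i+1}$ are sections,
and the connected chain $B'=B-D_{i-1}-D_i-D_{i+1}$ lies in a fiber. The
fibers containing $D_i$ and $B'$ pass through the two nodes of $B$ on
$D_{i-1}$.

Since $E_{i-1,a}\cdot F_i=0$, the curve $E_{i-1,a}$ lies in a fiber
$\Phi_a$. This fiber meets $D_{i-1}$ in a smooth point of $B$, so it
contains no component of $B$. Now $\Phi_a\cdot B=2$, and every component of
$\Phi_a$ meets $B$. Hence
$$\Phi_a=E_{i-1,a}+E_{i+1,a}$$
for a $(-1)$-curve $E_{i+1,a}$ that meets $B$ once, on $D_{i+1}$. The fibers
$\Phi_a$ are distinct from each other and from $F_i$, and there are
$b_{i-1}=b_{i+1}$ of them. This gives level $i+1$.

By induction each level is a $\mu_3$-invariant set of curves, so each $F_i$
is invariant. The curves $E_{1,a}$ are invariant, and
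$E_{i+1,a}\sim F_i-E_{i-1,a}$. So the curves of odd level have invariant
classes. Being negative, they are themselves invariant.
\end{proof}

\begin{thm}\label{surface}
For all $\rho\geq3$ and $k\geq 2$, there is a $\bQ$-factorial surface of
Fano type with Picard number $\rho$ and at least $2k$ negative curves. For
$\rho=3$ it can be taken to be a del Pezzo surface.
\end{thm}

\begin{proof}
Choose the subdivision in \ref{Y} with at least $\rho-3$ auxiliary rays. Let
$Y\to X'$ contract the chain $D_1,\dots,D_{2k-1}$ and all but $\rho-3$ of
the auxiliary curves. The surface $X'$ has cyclic quotient singularities and
is projective. Put $X=X'/\mu_3$.
\medskip

\noindent{\bf Step 1.} {\it The Picard number.} If $B$ has $c$ components,
then $\rho(Y)=c+3$, and we have contracted $c-\rho+1$ of them. So
$\rho(X')=\rho+2$. The group $\mu_3$ fixes the classes coming from $Y_0$ and
the curves $E_{1,a}$, and it permutes the three curves $E_{2,a}$. The
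invariant classes thus have codimension two in $N^1(Y)$, and likewise in
$N^1(X')$. Hence $\rho(X)=\rho$.
\medskip

\noindent{\bf Step 2.} {\it Negative curves.} Let $i$ be odd. In
(\ref{increase}) we have $c_i=2$. Each continued fraction that occurs begins
with $3$, so it exceeds $2$. The increase is therefore less than $1$, and
$E_{i,a}$ stays negative on $X'$. These $2k$ curves are $\mu_3$-invariant,
so their images in $X$ are distinct negative curves.
\medskip

\noindent{\bf Step 3.} {\it Fano type.} Let $B_{X'}$ and $A_{X'}$ be the
push-forwards of $B$ and $A$. They have the same support. The pair
$(X',B_{X'})$ is lc, $K_{X'}+B_{X'}\sim0$, and $A_{X'}$ is nef and big. For
small rational $\epsilon>0$, put $\Delta=B_{X'}-\epsilon A_{X'}$. Since $X'$
is klt, so is $(X',\Delta)$, and $-(K_{X'}+\Delta)$ is nef and big. This
pair is $\mu_3$-invariant, and the quotient pair has the same properties. So
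$X$ is of Fano type.
\medskip

\noindent{\bf Step 4.} {\it Ampleness of $-K_X$ for $\rho=3$.} Now
$-K_{X'}\sim D_0+D_{2k}$. The pull-back of the line
$D_3\subset\bP^1\times\bP^1$ is nef, and it pushes forward to a positive
multiple of $D_{2k}$. So $D_{2k}$ is nef on $X'$. After contracting only the
auxiliary curves, the toric relation
$v_{2k}+\alpha v_1=\beta v_0$ gives $D_0^2=-\beta/\alpha$. By
(\ref{increase}), on $X'$ we get
$$D_0^2=\frac1{[b_1,\dots,b_{2k-1}]}-\frac1{[b_3,\dots,b_{2k-1}]}>0,$$
because $[b_3,\dots,b_{2k-1}]=[b_1,\dots,b_{2k-3}]$. The curves $D_0$ and
$D_{2k}$ meet on $X'$, and every other curve meets their union. So $-K_{X'}$
is ample by Nakai's criterion.

The group $\mu_3$ acts freely on the torus and fixes none of the five
exceptional curves pointwise. So the ramification divisor of $X'\to X$ is
supported on $D_0\cup D_{2k}$, and is nef. The pull-back of $-K_X$ is the
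sum of this divisor and $-K_{X'}$. Hence $-K_X$ is ample.
\end{proof}

Singular points cannot be avoided in Theorem \ref{surface}.

\begin{prop}\label{smoothsurface}
For a nonsingular surface $X$ of Fano type, $N(X)$ is bounded in terms of
$\rho=\rho(X)$.
\end{prop}

\begin{proof}
The surface is rational, so $K_X^2=10-\rho$. Take a klt pair $(X,\Delta)$
with $-(K_X+\Delta)$ ample. A negative curve $C$ satisfies
$(K_X+C)\cdot C\leq(K_X+\Delta)\cdot C<0$, so it is smooth and rational.

Let $-K_X=P+\Gamma$ be the Zariski decomposition. Then
$P^2=K_X^2-\Gamma^2>0$. We claim that $P^2\geq c$ for a constant $c>0$
depending only on $\rho$. If $\Gamma$ has a component $C$ with
$C^2=-m\leq-\rho$, then $\Gamma\cdot C=2-m$. The Cauchy--Schwarz inequality
gives $-\Gamma^2\geq(m-2)^2/m\geq m-4$, and so $P^2\geq6$. Otherwise the
components of $\Gamma$ have a negative definite intersection matrix of size
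less than $\rho$ with diagonal entries greater than $-\rho$. There are
finitely many such matrices, and each determines $\Gamma^2$. This proves the
claim.

By the Hodge index theorem, $\|x\|^2=2(P\cdot x)^2/P^2-x^2$ defines a
Euclidean norm on $N^1(X)_{\bR}$. A negative curve $C$ outside $\Gamma$ has
$0\leq P\cdot C\leq-K_X\cdot C=C^2+2\leq1$. Thus $\|C\|^2\leq 2+2/c$. Two
distinct negative curves satisfy $\|C-C'\|^2\geq-(C-C')^2\geq2$. A ball of
bounded radius in $\bR^{\rho}$ holds boundedly many such points. So the
number of negative curves is bounded, and (\ref{negative}) applies.
\end{proof}

\section{\bf A family of graded rings}

\begin{setup}\label{rings}{\bf Construction.}
Fix $n\geq3$ and $k\geq2$. Write elements of $\bZ^2$ as $m=(m',m'')$. Let
$\lambda_0,\dots,\lambda_k\colon\bZ^2\to\bZ$ be pairwise linearly
independent linear forms with $\lambda_0(m)=m''$. Put
$$A=\bC[s,t,u,z_1,\dots,z_{n-3}],\qquad \ell_0=u,\qquad
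\ell_i=t-is\quad(1\leq i\leq k),$$
$$Q=A[x_0,y_0,\dots,x_k,y_k]/(x_iy_i-\ell_i:\ 0\leq i\leq k).$$
Let $\ell=\ell_0\cdots\ell_k$. As an $A$-module, $Q$ is free on the
monomials divisible by no product $x_iy_i$. It embeds in
$Q[1/\ell]=A[1/\ell][x_0^{\pm1},\dots,x_k^{\pm1}]$, so it is a domain. For
$m\in\bZ^2$, set
$$e_m=\prod_{\lambda_i(m)>0}x_i^{\lambda_i(m)}
\prod_{\lambda_i(m)<0}y_i^{-\lambda_i(m)},\qquad
\widetilde R=\bigoplus_{m\in\bZ^2}Ae_m.$$
Let $(\bC^*)^{k+1}$ act on $Q$ over $A$, with its $i$-th factor acting on
$x_i$ and $y_i$ with weights $1$ and $-1$. Then $\widetilde R=Q^G$, where
$G$ is the subgroup with character group
$\bZ^{k+1}/(\lambda_0,\dots,\lambda_k)(\bZ^2)$.

Let $\sigma$ be the $A$-linear involution that exchanges $x_i$ and $y_i$ for
all $i$. It sends $e_m$ to $e_{-m}$. We define
$$R=\widetilde R^{\sigma},\qquad W=\Spec R,\qquad
\widetilde W=\Spec\widetilde R.$$
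Both varieties have dimension $n+2$. Grade $Q$ by $\bZ^2$ so that
$x_0,y_0$ have degree $(0,1)$, the other $x_i,y_i$ have degree $(1,0)$, the
variable $u$ has degree $(0,2)$, and $s,t,z_j$ have degree $(2,0)$. This
grading passes to $\widetilde R$ and $R$, and
$$\deg e_m=(\varphi(m),|m''|),\qquad
\varphi(m):=\sum_{i=1}^k|\lambda_i(m)|.$$

If we omit the variable $u$ and the index $i=0$ throughout, we get a
$\bZ$-graded ring $R^{\circ}$ of dimension $n+1$, built from monomials $e_m$
of degree $\varphi(m)$. Put $W^{\circ}=\Spec R^{\circ}$.
\end{setup}

\begin{lem}\label{class}
The varieties $W$ and $W^{\circ}$ are of klt type, and their class groups
are torsion.
\end{lem}

\begin{proof}
The same argument works for both, and we write it for $W$. For $i\geq3$ we
have $\ell_i=a_i\ell_1+a_i'\ell_2$ with $a_i,a_i'\neq0$. So $Q$ is the
complete intersection in the variables $x_i,y_i,z_j$ given by
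$$x_iy_i=a_ix_1y_1+\epsilon a_i'x_2y_2\qquad(3\leq i\leq k)$$
with $\epsilon=1$. As $\epsilon$ varies we get a flat family of cones, and
its fibers over $\epsilon\neq0$ are all isomorphic. The fiber over
$\epsilon=0$ is the product of an affine space with the toric variety of the
saturated semigroup
$$\Bigl\{(p,c)\in\bZ^{k-1}\times\bZ:\ c\geq\sum_i\max(0,-p_i)\Bigr\}.$$
It has rational singularities. By Elkik's theorem that rationality is
preserved under small deformations \cite{Elk}, $\Spec Q$ has rational
singularities near the vertex, hence everywhere. Being Gorenstein, it is
canonical. By Theorem \ref{BGLM}, $\widetilde W$ and $W$ are of klt type.

The ring $Q/(x_i)$ is free over $A/(\ell_i)$, and it is a domain for the
same reason as $Q$. So the zero set of $\ell_i$ in $\widetilde W$ consists
of two prime divisors $D_i^+$ and $D_i^-$, the images of $\{x_i=0\}$ and
$\{y_i=0\}$. They are exchanged by $\sigma$. They are distinct, since $e_m$
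vanishes on $D_i^{\pm}$ exactly when $\pm\lambda_i(m)>0$.

The ring $\widetilde R[1/\ell]$ is the Laurent polynomial ring over
$A[1/\ell]$ with monomials $\chi^m=\prod_ix_i^{\lambda_i(m)}$. It is
factorial, so the $D_i^{\pm}$ generate $\Cl(\widetilde W)$. For any divisor
$D$ on $\widetilde W$, the class of $D+\sigma D$ is therefore a combination
of the classes $D_i^++D_i^-$. These are torsion, since $\dv(\ell_i)$ is a
positive multiple of $D_i^++D_i^-$. Hence the pull-back of any divisor on
$W$ is torsion. Pushing forward, we see that $\Cl(W)$ is torsion.
\end{proof}

\begin{setup}{\bf Slopes.}
The {\it slope} of a nonzero vector $(a,b)$ in the closed first quadrant is
$a/b\in[0,\infty]$. We describe subcones of the quadrant by their intervals
of slopes. For $1\leq j\leq k$, let $m_j$ be the generator of
$\ker\lambda_j$ with $m_j''>0$, and let
\begin{equation}\label{mu}
\mu_j=\varphi(m_j)/m_j''\in(0,\infty)
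\end{equation}
be the slope of $\deg e_{m_j}$. Let $\nu_1<\dots<\nu_r$ be the distinct
values among the $\mu_j$, and put $\nu_{r+1}=\infty$.
\end{setup}

\begin{lem}\label{cones}
Every nonzero orbit cone of $W$ is an interval with endpoints in
$\{0,\nu_1,\dots,\nu_r,\infty\}$. The intervals $[0,\mu_j]$ and
$[\mu_j,\infty]$ occur for every $j$. If the slope of $w$ lies in
$(\nu_a,\nu_{a+1})$ with $1\leq a\leq r$, then $w$ is good.
\end{lem}

\begin{proof}
If a homogeneous $f\in\widetilde R$ is nonzero at a point, then so is
$f+\sigma f$ or $f\cdot\sigma f$. Hence we may compute orbit cones on
$\widetilde W$. There they are spanned by the degrees of the nonvanishing
elements among $s,t,u,z_j,e_m$.

The lines $\lambda_i=0$, for $0\leq i\leq k$, divide $\bR^2$ into a fan. The
function $m\mapsto\deg e_m$ is linear on each of its cones. On the rays its
slope is one of the $\mu_j$, or $\infty$ when $i=0$. At a point of
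$\Spec Q$, we have $e_m\neq0$ if and only if $\lambda_i(m)\leq0$ whenever
$x_i=0$ and $\lambda_i(m)\geq0$ whenever $y_i=0$. These $m$ are the lattice
points of a union of cones of the fan. The first assertion follows.

For the second, we give two points of $\Spec Q$, both with $x_j=y_j=0$ and
with all $z$-coordinates zero.
\begin{itemize}
\item[(i)] Take $s=t=0$ and $x_0=y_0=u=1$. For $i\neq0,j$, take
$(x_i,y_i)=(1,0)$ if $\lambda_i(m_j)>0$, and $(0,1)$ otherwise.
\item[(ii)] Take $(s,t)=(1,j)$, $x_0=1$ and $y_0=u=0$. For $i\neq0,j$, take
$x_i=1$ and $y_i=j-i$.
\end{itemize}
At both points $e_m\neq0$ exactly for $m\in\bZ_{\geq0}m_j$. The orbit cones
are $[0,\mu_j]$ and $[\mu_j,\infty]$.

Let $w$ be as stated. By the first assertion, $w$ is interior to every orbit
cone containing it. A point with $u\neq0$ and $(s,t)\neq(0,0)$ has orbit
cone $[0,\infty]$. The locus $s=t=0$ has codimension two, as $\widetilde R$
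is free over $A$. At a general point of $D_0^{\pm}$ we have $s\neq0$, and
one of $e_{m_j},e_{-m_j}$ is nonzero for each $j$. The orbit cone there
contains $[\nu_1,\infty]$. So the complement of $U(w)$ contains no divisor.
\end{proof}

For $1\leq a\leq r$, let $X_a=U(w)/T$, where $w$ has slope in
$(\nu_a,\nu_{a+1})$.

\begin{prop}\label{decomposition}
The $X_a$ are $\bQ$-factorial $n$-folds of Fano type with Picard number $2$,
and they are small modifications of one another. Their effective cone is the
first quadrant, and their Mori chambers are
$$[0,\nu_1],\ [\nu_1,\nu_2],\ \dots,\ [\nu_r,\infty].$$
Moreover $\Nef(X_a)=[\nu_a,\nu_{a+1}]$.
\end{prop}

\begin{proof}
Lemma \ref{GIT} applies by Lemmas \ref{class} and \ref{cones}. The
semistable loci agree in codimension one, hence so do the $X_a$, compatibly
with the identifications of $N^1(X_a)_{\bQ}$ with $\bQ^2$. The effective
cone is spanned by the degrees of $s$ and $u$.

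A class is semiample on $X_a$ if and only if it lies in every orbit cone
containing $w$. By Lemma \ref{cones}, the intersection of these cones is
$[\nu_a,\nu_{a+1}]$. This is the nef cone by \ref{chambers}.

Each $e_m$ with $m\neq0$ has slope at least $\nu_1$, by linearity on the
cones of the fan. So a homogeneous element of smaller slope is divisible by
$u$, and the movable cone is $[\nu_1,\infty]$. Every chamber contains a
nonzero movable class by \ref{chambers}. Hence $[0,\nu_1]$ is a single
chamber.
\end{proof}

\begin{prop}\label{canonical}
Let $n=3$. Then each $X_a$ has quotient singularities, and $-K_{X_a}$ has
class $(4,2)$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} Take a point of $\Spec Q$ over $U(w)$, and let $J$ be
the set of $i$ with $x_i=y_i=0$ there. Its orbit cone is two-dimensional, so
$(s,t)\neq(0,0)$ or $e_m\neq0$ for some $m\neq0$. In both cases $J$ contains
at most one index other than $0$. Hence the $\ell_i$ with $i\in J$ are
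linearly independent, and $\Spec Q$ is smooth at the point by the Jacobian
criterion. The $\lambda_i$ with $i\in J$ are also independent. The
stabilizer in $G$ has character group
$\bZ^J/(\lambda_i)_{i\in J}(\bZ^2)$, so it is finite. Thus $X_a$ is a good
quotient of a smooth variety by $(G\times T)\rtimes\langle\sigma\rangle$,
acting with finite stabilizers. By Luna's slice theorem it has quotient
singularities.
\medskip

\noindent{\bf Step 2.} Consider the rational form
$$\Omega=ds\wedge dt\wedge du\wedge d\log\chi^{(1,0)}\wedge d\log\chi^{(0,1)}$$
on $\widetilde W$. It has degree $(4,2)$. It is $\sigma$-invariant, since
$\sigma\chi^m=\chi^{-m}\prod_i\ell_i^{\lambda_i(m)}$. It has no zeros or
poles where $\ell\neq0$. Fix $i$, and invert all $\ell_j$ with $j\neq i$
together with one $e_m$ for which $\lambda_i(m)>0$. Then $\widetilde R$
becomes the Laurent polynomial ring in the $\chi^m$ over a localization of
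$A$, and we have kept the generic point of $D_i^-$. So $\Omega$ has no zero
or pole along $D_i^-$, nor along $D_i^+$ by symmetry. Hence $\Omega$
generates the canonical sheaf of $\widetilde W$.
\medskip

\noindent{\bf Step 3.} We check that an element of
$T\times\langle\sigma\rangle$ fixing a prime divisor $D\subset\widetilde W$
pointwise acts trivially.

Suppose first that it is $\tau\in T$. One of $s,t$ is nonzero on $D$, and so
is one of $e_m,e_{-m}$ for every $m$. As the two members of each pair have
the same degree, $\tau$ fixes $s$, $t$ and all $e_m$. For $m=(0,1)$ we have
$e_me_{-m}=u\prod_{i\geq1}\ell_i^{|\lambda_i(m)|}$, so $\tau$ fixes $u$ too.

Suppose next that it is $\tau\sigma$. Then $D$ is none of the $D_i^{\pm}$,
because these are exchanged. On $D$ each $e_m$ is a constant multiple of
$e_{-m}$, so $e_m^2$ lies in the image of $A$. This gives $\dim D\leq3$,
whereas $\dim\widetilde W=5$. So this case does not occur.

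Thus, outside codimension two, the semistable locus of $\widetilde W$ is a
principal bundle over $X_a$ for the effective quotient of
$T\times\langle\sigma\rangle$. Contract $\Omega$ with the two vector fields
of $T$. The result is a $\sigma$-invariant generator of the pull-back of
$K_{X_a}$, of degree $(4,2)$. So $K_{X_a}$ has class $(-4,-2)$.
\end{proof}

\section{\bf Picard numbers one and two}

We now choose the forms $\lambda_i$. By (\ref{mu}), the walls are the values
of the convex function $\varphi(\cdot,1)$ at its corners, and these can be
prescribed up to a common factor.

\begin{thm}\label{universal}
Let $n\geq3$, and let $C\subset\bR^2$ be a strictly convex two-dimensional
rational cone, subdivided by finitely many rational rays. There are a
$\bQ$-factorial $n$-fold $X$ of Fano type and an isomorphism
$N^1(X)_{\bQ}\cong\bQ^2$ that carries $\Eff(X)$ to $C$ and the Mori chambers
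to the cones of the subdivision.
\end{thm}

\begin{proof}
We may assume that $C$ is the first quadrant and that the interior rays have
slopes $0<\theta_1<\dots<\theta_k<\infty$. Rescaling one coordinate
multiplies all slopes by a common factor, so we may ignore such a factor.
For $k=0$ take $\bP^1\times\bP^{n-1}$. For $k=1$ take the blow-up of $\bP^n$
at a point.

Let $k\geq2$. Choose rational numbers
$$1\leq\kappa_1<\dots<\kappa_{k-1}<\frac{\theta_k+\theta_1}{\theta_k-\theta_1}.$$
Define $\tau_1=0$ and $\tau_{j+1}=\tau_j+(\theta_{j+1}-\theta_j)/\kappa_j$.
Then $\tau_k\leq\theta_k-\theta_1$, so
$\kappa_k:=(\theta_1+\theta_k)/\tau_k$ is greater than $\kappa_{k-1}$. Put
$\kappa_0=-\kappa_k$, and
$$a_i=\frac{\kappa_i-\kappa_{i-1}}2>0,\qquad
f(\tau)=\sum_{i=1}^ka_i|\tau-\tau_i|.$$
On $[\tau_j,\tau_{j+1}]$ the function $f$ has derivative $\kappa_j$. Hence
$f(\tau_j)-\theta_j$ does not depend on $j$. Also
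$f(\tau_1)+f(\tau_k)=\tau_k\sum a_i=\theta_1+\theta_k$. Therefore
$f(\tau_j)=\theta_j$ for all $j$.

Take a positive integer $c$ such that all the forms
$\lambda_i(m)=ca_i(m'-\tau_im'')$ have integer coefficients. Then $m_j$ is
proportional to $(\tau_j,1)$, and $\mu_j=c\theta_j$. Proposition
\ref{decomposition} finishes the proof.
\end{proof}

\begin{setup}\label{forms}{\bf An explicit choice.}
Given $d\geq1$, put $h=2d+1$ and $c=(h^2+h+d^2+d)/2$. For
$\lambda_1,\dots,\lambda_k$ take the $2h+1$ forms
$$(c+j)m'-m''\qquad(-h\leq j\leq h).$$
The kernel of the form with label $j$ is generated by $(1,c+j)$. At this
vector $\varphi$ has the value
$$\varphi_j=\sum_{i=-h}^h|i-j|=j^2+h^2+h.$$
The corresponding wall has slope $\mu(j)=\varphi_j/(c+j)$.
\end{setup}

\begin{thm}\label{flips}
For every $d\geq 1$ there is a Fano 3-fold $X$ with quotient singularities
and $\rho(X)=2$ such that every $K_X$-minimal model program contains at
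least $d$ flips.
\end{thm}

\begin{proof}
Use the forms of \ref{forms} with $n=3$. The difference $\mu(j)-2$ has the
sign of
$$(j-1)^2-(d^2+d+1).$$
This is never zero, because $d^2<d^2+d+1<(d+1)^2$. The function $\mu(j)$ is
strictly increasing for $j\geq1$, since its derivative has the sign of
$j^2+2cj-h^2-h$. Thus
$$\mu(1)<\dots<\mu(d+1)<2<\mu(d+2)<\dots<\mu(2d+1).$$
So $\nu_a<2<\nu_{a+1}$ for an index $a$ with $a-1\geq d$ and $r-a\geq d$. By
Propositions \ref{decomposition} and \ref{canonical}, $X=X_a$ is a Fano
3-fold with quotient singularities.

A minimal model program starts with one of the two extremal rays of $X$.
Consider the ray orthogonal to the wall $\nu_{a+1}$. This wall separates the
nef cones of two small modifications, so the contraction is small and its
flip is $X_{a+1}$. On $X_b$ with $b>a$, the class $-K$ has slope less than
$\nu_b$. The only $K$-negative extremal ray there is the one orthogonal to
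$\nu_{b+1}$. So the program is forced to pass through
$$X_a\dashrightarrow X_{a+1}\dashrightarrow\cdots\dashrightarrow X_r,$$
which takes $r-a$ flips. For the same reason the other choice leads through
$X_{a-1},\dots,X_1$, which takes $a-1$ flips.
\end{proof}

\begin{thm}\label{cox}
For each $n\geq3$, the number $g(Y)$ is unbounded on $\bQ$-factorial Fano
$n$-folds $Y$ of Picard number $1$.
\end{thm}

\begin{proof}
Use the forms of \ref{forms}, and let $Y=\Proj R^{\circ}$. By Lemmas
\ref{class} and \ref{GIT}, $Y$ is a $\bQ$-factorial $n$-fold of Fano type
with $\rho(Y)=1$. So it is Fano.

Let $F$ be the divisor of poles of the rational function $t/s$ on $Y$. The
functions $s$ and $t$ have no common divisorial zero on $W^{\circ}$, so $F$
pulls back to $\dv(s)$. For a rational function $f$ on $Y$, we then have
$\dv(f)+aF\geq0$ if and only if $fs^a\in R^{\circ}_{2a}$. Thus the members
of $|aF|$ are cut out by the nonzero elements of $R^{\circ}_{2a}$.

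For $0\leq j\leq h$, take the point (i) in the proof of Lemma \ref{cones}
that belongs to the form with label $j$, omitting $x_0,y_0,u$. Let
$P_j\in Y$ be its image. At this point $s,t$ and the $z$-coordinates vanish,
and $e_m\neq0$ exactly when $m\in\bZ_{\geq0}(1,c+j)$. For those $m$ the
element $e_m+e_{-m}\in R^{\circ}$ is nonzero there as well. Hence, for
$a>0$,
$$P_j\notin\Bs|aF|\iff\varphi_j\text{ divides }2a.$$
For $0\leq i<j\leq h$ we have $\varphi_i<\varphi_j<2\varphi_i$. So
$\Bs|\varphi_iF|$ contains $P_j$ but not $P_i$. Lemma \ref{generators} gives
$2^{g(Y)}\geq h+1$.
\end{proof}

\section{\bf Nonsingular varieties}

\begin{setup}\label{bundle}{\bf A bundle on a Hirzebruch surface.}
Let $e\geq2$ be even, and let $Z=\mathbb F_e$, with negative section $E$ and
fiber $F$. Put $H=E+eF$. The complement of $E$ is the total space of
$\OO_{\bP^1}(e)$, with fiber coordinate $w$. Choose a binary form $h$ of
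degree $2e$ with distinct roots $t_1,\dots,t_{2e}$. The curve $w^2=h$ is a
smooth member of $|2H|$, disjoint from $E$. Let $\pi\colon S\to Z$ be the
double cover branched along it. Then
$$-K_S\sim\pi^*(-K_Z-H)\sim\pi^*(E+2F).$$

The surface $S$ is a conic bundle over $\bP^1$. The preimage of $E$ consists
of two disjoint sections $E^+$ and $E^-$ of self-intersection $-e$. The
singular fibers lie over the $t_j$. Each is a union of two $(-1)$-curves
$F_j^+$ and $F_j^-$, which map isomorphically onto the fiber $F_j$ of $Z$.
We label them so that $F_j^{\pm}$ meets $E^{\pm}$. Put
$$r_j=24j,\qquad L=\OO_S\Bigl(E^++\sum_{j=1}^{2e}r_jF_j^-\Bigr),\qquad
V=\pi_*L.$$
The factor $24$ is needed only for the statement on diffeomorphism types.
\end{setup}

\begin{lem}\label{splitting}
The rank two bundle $V$ is trivial on every fiber of $Z$ other than the
$F_j$, and $V|_{F_j}\cong\OO(r_j)\oplus\OO(-r_j)$. Its Chern classes are
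$$c_1(V)=\Bigl(\sum r_j-e\Bigr)F,\qquad c_2(V)=\frac12\sum r_j(r_j+1).$$
\end{lem}

\begin{proof}
On a smooth conic, $L$ has degree $1$, and its direct image under a double
cover $\bP^1\to\bP^1$ is $\OO^{\oplus2}$. On $F_j^+$ and $F_j^-$ it has
degrees $r_j+1$ and $-r_j$. Restriction to $F_j^-$ gives
$$0\to\OO(r_j)\to V|_{F_j}\to\OO(-r_j)\to0,$$
and this sequence splits. Next, $c_1(V)=\pi_*c_1(L)-H$, which is the stated
class. Since it is a multiple of $F$, Riemann--Roch on $Z$ gives
$\chi(V(-E))=-c_2(V)$. On the other hand $V(-E)=\pi_*\OO_S(D)$ with
$D=-E^-+\sum r_jF_j^-$. We have
$$D^2=-e-2\sum r_j-\sum r_j^2,\qquad K_S\cdot D=2-e-\sum r_j.$$
So $\chi(V(-E))=1+\frac12(D^2-K_S\cdot D)=-\frac12\sum r_j(r_j+1)$.
\end{proof}

\begin{lem}\label{bundleFT}
Let $Z'\to Z$ be the blow-up of $l\geq0$ general points of $E$. Let $V'$ be
the direct sum of the pull-back of $V$ and any finite number of line bundles
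on $Z'$. Then $\bP(V')$ is of Fano type.
\end{lem}

\begin{proof}
Let $p\colon X=\bP(V)\to Z$. The surjection $\pi^*V\to L$ embeds $S$ in $X$
as a divisor of degree two on the fibers of $p$. So $K_X+S$ is a pull-back
from $Z$, and adjunction on $S$ identifies it:
$$-K_X\sim S+p^*(E+2F).$$
Let $\Phi_1,\dots,\Phi_l$ be the fibers of $Z$ through the chosen points. As
$\pi$ is \'etale over $E$ and these fibers are general, the divisor
$S+p^*E+\sum p^*\Phi_i$ has simple normal crossings. For rational numbers
$0<\epsilon\ll\delta\ll1$, put
$$\Delta=(1-\epsilon)S+(1-\delta)p^*E+\delta\sum_{i=1}^l p^*\Phi_i.$$
Then $(X,\Delta)$ is klt, and
$$-(K_X+\Delta)\sim_{\bQ}\epsilon S+p^*\bigl(\delta E+(2-l\delta)F\bigr).$$
The class in parentheses is ample on $Z$ and $S$ is $p$-ample, so this
divisor is ample.

The variety $X\times_ZZ'$ is the blow-up of $X$ along the curves
$p^{-1}(E\cap\Phi_i)$. Along each of them $\Delta$ has multiplicity one. So
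the crepant pull-back of $\Delta$ is its strict transform, and
$X\times_ZZ'$ is of Fano type by \ref{FT}.

It remains to show that if $\bP(V')$ is of Fano type, then so is
$\bP(V'\oplus M)$ for a line bundle $M$. The blow-up of $\bP(V'\oplus M)$
along the section $\bP(M)$ is a $\bP^1$-bundle $p'$ over $\bP(V')$ with two
disjoint sections $\Sigma_0$ and $\Sigma_\infty$. Take a klt boundary
$\Delta'$ on $\bP(V')$ with $-(K+\Delta')$ ample. For small $\epsilon$, the
boundary $p'^*\Delta'+(1-\epsilon)(\Sigma_0+\Sigma_\infty)$ has the same two
properties on the blow-up. Now use \ref{FT} again.
\end{proof}

\begin{prop}\label{many}
Let $M_1,\dots,M_{n-3}$ be line bundles on $Z$ with $M_i\cdot F\geq-3$. Then
$X=\bP(V\oplus M_1\oplus\dots\oplus M_{n-3})$ has at least $2e+1$ small
modifications.
\end{prop}

\begin{proof}
Let $\xi$ be the tautological class and $f\colon X\to\bP^1$ the projection.
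We write $H$ and $F$ also for their pull-backs to $X$. The quotient
$V|_{F_j}\to\OO(-r_j)$ defines a curve $C_j\subset f^{-1}(t_j)$ with
$$\xi\cdot C_j=-r_j,\qquad H\cdot C_j=1,\qquad F\cdot C_j=0.$$

Fix $a$ with $0\leq a\leq 2e$, and put $\tau=24a+12$. By Lemma
\ref{splitting}, $\xi+\tau H$ is ample on every fiber of $f$ over
$U=\bP^1\setminus\{t_j:j>a\}$. Choose $m>0$ such that $m(\xi+\tau H)$ is
relatively globally generated over $U$. Then choose $b$ so large that
$f_*\OO_X(mD)$ is globally generated, where $D=\xi+\tau H+bF$.

The system $|mD|$ has no base point over $U$. No fiber $f^{-1}(t)$ is a
fixed component either. Indeed, the fibers are reduced and irreducible, so
otherwise all global sections of the nonzero sheaf $f_*\OO_X(mD)$ would
vanish at $t$. Thus $D$ is movable. Moreover $D\cdot C_j=\tau-r_j<0$ for
$j>a$.

Let $D'$ be the sum of $D$ and a small general ample $\bQ$-divisor. It is
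movable, and its stable base locus contains $C_j$ exactly when $j>a$. By
generality, $D'$ lies in the interior of the chamber of a small modification
$\psi_a$. For sufficiently divisible $m'$, the system $|m'D'|$ has no fixed
component and defines $\psi_a$. As $X$ is nonsingular, its base locus is the
indeterminacy locus of $\psi_a$. So $\psi_0,\dots,\psi_{2e}$ have different
indeterminacy loci, and they are distinct.
\end{proof}

\begin{thm}\label{smooth}
For all $n,\rho\geq 3$, the number $N(X)$ is unbounded on nonsingular
$n$-folds of Fano type with Picard number $\rho$. The number of small
modifications is unbounded among
\begin{itemize}
\item[(i)] $\bP^1$-bundles over Hirzebruch surfaces that are of Fano type;
\item[(ii)] nonsingular 4-folds of Fano type diffeomorphic to
$\bP^1\times\bP^1\times\bP^2$.
\end{itemize}
\end{thm}

\begin{proof}
Let $X=\bP(V\oplus\OO_Z^{\oplus(n-3)})$, and let $X'=X\times_ZZ'$ with
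$l=\rho-3$. Both are of Fano type by Lemma \ref{bundleFT}, and
$\rho(X')=\rho$. By \ref{chambers} and Proposition \ref{many},
$N(X')\geq N(X)\geq 2e+1$. This proves the first statement, and the case
$n=3$ of Proposition \ref{many} gives (i).

For (ii), write $c_1(V)=\gamma F$. By Lemma \ref{splitting}, $\gamma$ is
even and $c_2(V)$ is divisible by $12$. So $c_2(V)=3\gamma+6\beta$ for an
integer $\beta$. Put
$$D=E+\Bigl(\frac e2+\beta\Bigr)F,\qquad M=\OO_Z(-\gamma F-3D).$$
Then $D\cdot F=1$, $D^2=2\beta$ and $M\cdot F=-3$. The bundle
$(V\oplus M)\otimes\OO_Z(D)$ has $c_1=0$ and
$$c_2=c_2(V)+\gamma+2\beta-(\gamma F+2D)^2=c_2(V)-3\gamma-6\beta=0.$$
A complex vector bundle on a closed 4-manifold with vanishing Chern classes
is trivial as a smooth bundle. Since $e$ is even, $Z$ is diffeomorphic to
$\bP^1\times\bP^1$. Hence $\bP(V\oplus M)$ is diffeomorphic to
$\bP^1\times\bP^1\times\bP^2$. It is of Fano type by Lemma \ref{bundleFT},
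and it has at least $2e+1$ small modifications by Proposition \ref{many}.
\end{proof}

\begin{thm}\label{main}
Fix $n\geq 2$ and $\rho\geq 1$. The number $N(X)$ is bounded on
$\bQ$-factorial $n$-folds of Fano type with Picard number $\rho$ if and only
if $\rho=1$ or $n=\rho=2$.
\end{thm}

\begin{proof}
If $\rho=1$, then $N(X)=1$. A surface with $\rho=2$ has at most two negative
curves, so $N(X)\leq4$ by (\ref{negative}). For $n=2$ and $\rho\geq3$,
unboundedness follows from Theorem \ref{surface} and (\ref{negative}). For
$n\geq3$ it follows from Theorem \ref{universal} when $\rho=2$, and from
Theorem \ref{smooth} when $\rho\geq3$.
\end{proof}

\end{document}
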